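\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}x}
\newcommand{\dds}{\,\mathrm{d}s}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[A short proof of blow-up for a quadratic NLS system]
{A short proof of finite-time blow-up for the four-dimensional quadratic
Schr\"odinger system without mass resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen and Dinh recently proved that radial $H^1\times H^1$ solutions of
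\[
 i\partial_t u+\Delta u=-2v\overline u,\qquad
 i\partial_t v+\kappa\Delta v=-u^2,\qquad x\in\R^4,
\]
blow up in finite time, in both directions, whenever their energy is negative.

We give a short proof of this theorem. The virial field has profile
$\psi=\tanh|x|$, so that its kinetic defect $1-\psi'$ is exactly $\psi^2$.
One use of the Cauchy--Schwarz inequality along a ray then replaces the dyadic
interpolation argument of the original proof. We also obtain a bound for the
total lifespan in terms of $\kappa$, the mass and the energy.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa>0$. This note concerns the initial value problem
\begin{equation}\label{eq:system}
\begin{cases}
 i\partial_t u+\Delta u=-2v\overline u,\\
 i\partial_t v+\kappa\Delta v=-u^2,\\
 (u,v)(0)=(u_0,v_0)\in H^1(\R^4)\times H^1(\R^4),
\end{cases}
\end{equation}
which is called mass-resonant when $\kappa=\frac12$. Two functionals are
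attached to it:
\begin{align}
 M(u,v)&:=\|u\|_2^2+2\|v\|_2^2,\tag{mass}\\
 E(u,v)&:=\frac12\left(\|\nabla u\|_2^2+\kappa\|\nabla v\|_2^2\right)
 -\re\int_{\R^4}v\overline u^2\dd.\tag{energy}
\end{align}
For $\lambda>0$, the map
\begin{equation}\label{eq:scaling}
 (u,v)(t,x)\longmapsto\lambda^2(u,v)(\lambda^2t,\lambda x)
\end{equation}
sends solutions to solutions, preserves $M$, and multiplies $E$ by $\lambda^2$.

The only fact about \eqref{eq:system} that we take from the literature is the
local theory of Hayashi--Ozawa--Tanaka~\cite{HOT}. Each datum generates a unique
maximal solution
\[
 (u,v)\in C\big((-T_-,T_+);H^1(\R^4)\times H^1(\R^4)\big),
\]
along which $M$ and $E$ are constant. The solution is radial if the datum is,
and its $H^1\times H^1$ norm is unbounded near any finite endpoint of
$(-T_-,T_+)$.

Suppose that the datum is radial and has negative energy.
Inui--Kishimoto--Nishimura~\cite{IKN} showed that, in each time direction, the
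solution either blows up or is global and unbounded in $H^1\times H^1$.
Dinh--Forcella~\cite{DF} showed that in the second case the kinetic energy grows
at least like $t^2$. Nguyen--Dinh~\cite[Theorem~1.1]{ND} then proved that the
second case never occurs. Our aim is a simpler proof of their theorem, which
yields it in the following quantitative form.

\begin{theorem}[Finite-time blow-up with a lifespan bound]\label{thm:main}
Let $\kappa>0$, and let $u_0,v_0\in H^1(\R^4)$ be radial with $E(u_0,v_0)<0$.
Put $m=M(u_0,v_0)$. Then
\begin{equation}\label{eq:lifespan}
 T_++T_-\le C_\kappa\,\frac{m\sqrt{1+m}}{|E(u_0,v_0)|},
\end{equation}
where $C_\kappa$ depends only on $\kappa$. Hence $T_+$ and $T_-$ are finite, and
\[
 \limsup_{t\uparrow T_+}\big(\|u(t)\|_{H^1}+\|v(t)\|_{H^1}\big)
 =\limsup_{t\downarrow-T_-}\big(\|u(t)\|_{H^1}+\|v(t)\|_{H^1}\big)=\infty.
\]
\end{theorem}

We first describe the earlier arguments. As in Ogawa--Tsutsumi~\cite{OT}, one
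replaces the field $x$ in the virial identity by a bounded field. The derivative
of the resulting quantity $\mathcal M$ contains the energy, a cubic error, and a
weighted kinetic term $\mathcal D$ of favorable sign, called the defect. The
idea of~\cite{ND}, which we keep, is to make $\mathcal D$ dominate
$\mathcal M^2$ as well as the cubic error, so that $\mathcal M$ satisfies a
Riccati inequality. Nguyen and Dinh use a Gaussian field. Most of their work
goes into the cubic error, which they treat by decomposing $\R^4$ into dyadic
annuli, applying a rescaled one-dimensional Gagliardo--Nirenberg inequality on
each, and summing.

The closest later work is that of J.~Liu~\cite{JLiu} on the Zakharov system in
dimensions two and three. His field is, up to scaling, $F=x/\sqrt{1+|x|^2}$. He
compares the coefficients of the virial identity with $|F|^2$, and he bounds a
quartic error by moving this increasing weight inside a radial integral,
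following Merle~\cite{Merle}. Monotonicity of the weight plays the same role
below.

Our proof makes three simplifications.
\begin{enumerate}
\item We use the field $\psi\,x/|x|$ with $\psi=\tanh|x|$. The weight of the
defect is then \emph{equal} to the squared length of the field. No auxiliary
weight is introduced, and the kinetic term needs no estimate.
\item The cubic error is linear in $v$, so it is at most a constant times
$\|u\|_2^2\|\psi^2v\|_\infty$. The Cauchy--Schwarz inequality gives
$\|\psi^2v\|_\infty\lesssim\|\psi\nabla v\|_2$. This replaces all of
\cite[Section~2]{ND}, and no interpolation inequality is needed.
\item We keep the constant term in the Riccati inequality, which becomes
$y'\le-c(1+y^2)$. Since $\arctan y$ is bounded, both ends of the lifespan are
bounded at once. There is no need to wait for $\mathcal M$ to change sign, to
argue by contradiction, or to reverse time.
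\end{enumerate}

\begin{remark}[Origin of the tools]
Lemma~\ref{lem:radial} is a weighted form of the radial lemma of
Strauss~\cite{Strauss} and Ni~\cite{Ni}. The unweighted form is applied to the
cubic error in~\cite{IKN}, where a Riccati argument also appears in dimensions
five and six. Hyperbolic tangent weights are familiar from one-dimensional
virial estimates; see for instance~\cite{KMM}. A bound on the total lifespan for
the three-dimensional cubic equation was obtained by Yang~\cite{Yang}.
\end{remark}

\begin{remark}[Hypotheses]
As in~\cite{ND}, the data may have infinite variance, and the value
$\kappa=\frac12$ plays no special role. For the scalar mass-critical equation,
X.~Liu~\cite{XLiu} has recently removed the radial assumption. His argument uses
the fact that $\mathcal M$ is the derivative of a localized variance, an identity
which acquires an extra term for \eqref{eq:system} when $\kappa\ne\frac12$
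(see~\cite{IKN}). We make no claim about nonradial data.
\end{remark}

\section{A radial pointwise estimate}\label{sec:radial}

We write $r=|x|$ and identify a radial function with its profile. Set
\[
 \psi(r):=\tanh r.
\]
This function is increasing, and
\begin{equation}\label{eq:psi}
 \psi'=1-\psi^2,\qquad 0\le\psi(r)\le r.
\end{equation}

\begin{lemma}[Weighted radial bound]\label{lem:radial}
If $f\in H^1(\R^4)$ is radial, then
\[
 \|\psi^2f\|_\infty\le\frac1{2\pi}\|\psi\nabla f\|_2.
\]
\end{lemma}

\begin{proof}
The profile of $f$ is locally absolutely continuous on $(0,\infty)$ and tends to
zero along some sequence $r_n\to\infty$. Hence $|f(r)|\le\int_r^\infty|f'|\dds$.
Since $\psi$ is increasing and $|\mathbb S^3|=2\pi^2$,
\[
 \psi(r)|f(r)|\le\int_r^\infty\psi|f'|\dds
 \le\left(\int_r^\infty\frac{\mathrm ds}{s^3}\right)^{1/2}
 \left(\int_0^\infty\psi^2|f'|^2s^3\dds\right)^{1/2}
 =\frac{\|\psi\nabla f\|_2}{2\pi r}.
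\]
Now multiply by $\psi(r)$ and use $\psi(r)\le r$.
\end{proof}

\section{Geometry of the hyperbolic tangent multiplier}\label{sec:geometry}

Our multiplier is
\[
 \phi(x):=\log\cosh|x|,\qquad \nabla\phi(x)=\frac{\psi(r)}r\,x.
\]
The field $\nabla\phi$ is smooth on $\R^4$, because $\psi(r)/r$ extends to an
even real-analytic function of $r$. It is bounded together with all its
derivatives, because $\tanh|x|$ and $x/|x|$ have this property on $\{|x|\ge1\}$.

\begin{lemma}[Divergence defect]\label{lem:geometry}
We have $0\le4-\Delta\phi\le4\psi^2$ on $\R^4$.
\end{lemma}

\begin{proof}
From $\Delta\phi=\psi'+3\psi/r$ and \eqref{eq:psi},
\[
 4-\Delta\phi=\psi(r)^2+\frac3r\int_0^r\psi(s)^2\dds,
\]
and $0\le\psi(s)\le\psi(r)$ in the integral.
\end{proof}

\section{Virial--Riccati inequality}\label{sec:virial}

In this section $(u,v)$ is a nonzero radial maximal solution of
\eqref{eq:system}, with mass $m$ and energy $E$, and integrals are over $\R^4$.
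The virial and its defect are
\begin{align*}
 \mathcal M(t)&:=2\im\int\psi\,
 \big(\overline u\,\partial_ru+\overline v\,\partial_rv\big)\dd,\\
 \mathcal D(t)&:=\|\psi\nabla u\|_2^2+\kappa\|\psi\nabla v\|_2^2.
\end{align*}
The next lemma is the usual localized virial identity
(\cite[Lemma~2.1]{IKN}, \cite[Lemma~4.1]{DF}) for our choice of $\phi$. We
include its derivation for completeness.

\begin{lemma}[Virial identity]\label{lem:virial}
The function $\mathcal M$ is $C^1$ on $(-T_-,T_+)$, and
\begin{equation}\label{eq:virial}
 \mathcal M'=8E-4\mathcal D+2\re\int(4-\Delta\phi)\,v\overline u^2\dd
 -\int\Delta^2\phi\,\big(|u|^2+\kappa|v|^2\big)\dd.
\end{equation}
\end{lemma}

\begin{proof}
The operator $A:=2\nabla\phi\cdot\nabla+\Delta\phi$ is antisymmetric and bounded
from $H^1$ to $L^2$, and $\mathcal M=\im\int(\overline uAu+\overline vAv)\dd$.
Let $(f,\sigma,g)$ be either $(u,1,2v\overline u)$ or $(v,\kappa,u^2)$, so that
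$\partial_tf=i(\sigma\Delta f+g)$. Since $H^1(\R^4)\subset L^4(\R^4)$, the
function $g$ is continuous in time with values in $L^2$. We claim that
\begin{equation}\label{eq:linear}
 \frac{\mathrm d}{\mathrm dt}\im\int\overline fAf\dd
 =\sigma\int\big(4\psi'|\nabla f|^2-\Delta^2\phi\,|f|^2\big)\dd
 -2\re\int\overline gAf\dd.
\end{equation}
First convolve $f$ and $g$ in $x$ with a radial mollifier, which preserves the
linear equation relating them. The left side of \eqref{eq:linear} is then
\[
 2\im\int\overline{\partial_tf}\,Af\dd
 =2\sigma\re\int\nabla\overline f\cdot\nabla Af\dd-2\re\int\overline gAf\dd,
\]
and, $f$ being radial,
\[
 2\re\big(\nabla\overline f\cdot\nabla Af\big)
 =4\psi'|\nabla f|^2+2\operatorname{div}\big(|\nabla f|^2\nabla\phi\big)
 +\nabla\Delta\phi\cdot\nabla|f|^2.
\]
Integrating by parts gives \eqref{eq:linear} for the mollified pair. Each
integral in \eqref{eq:linear} is continuous in $(f,g)\in H^1\times L^2$, so we
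may integrate in time and remove the mollifier. This proves the claim, with a
right side that is continuous in $t$.

Now add the two cases of \eqref{eq:linear}. Since $v\overline u^2\in W^{1,1}$,
the terms containing $g$ sum to
\[
 -2\re\int\Big(2\nabla\phi\cdot\nabla(v\overline u^2)
 +3\Delta\phi\,v\overline u^2\Big)\dd
 =-2\re\int\Delta\phi\,v\overline u^2\dd.
\]
Substituting $\psi'=1-\psi^2$ and using the definition of $E$, we obtain
\eqref{eq:virial}.
\end{proof}

\begin{proposition}[Riccati inequality]\label{prop:riccati}
On $(-T_-,T_+)$ we have
\[
 \mathcal M'\le8E+a-\frac{\mathcal M^2}{b},
\]
where
\[
 a:=\frac{2m^2}{\pi^2\kappa}+(1+\kappa)\|\Delta^2\phi\|_\infty\,m,
 \qquad b:=2(1+\kappa^{-1})\,m.
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:geometry} and~\ref{lem:radial}, the cubic term in
\eqref{eq:virial} is at most
\[
 8\|u\|_2^2\,\|\psi^2v\|_\infty\le\frac{4m}{\pi}\|\psi\nabla v\|_2
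 \le2\kappa\|\psi\nabla v\|_2^2+\frac{2m^2}{\pi^2\kappa}.
\]
The last term in \eqref{eq:virial} is at most
$(1+\kappa)\|\Delta^2\phi\|_\infty m$ in absolute value. Thus
$\mathcal M'\le8E+a-2\mathcal D$. Finally, by the Cauchy--Schwarz inequality,
\[
 \mathcal M^2\le4\big(\|u\|_2^2+\kappa^{-1}\|v\|_2^2\big)\mathcal D
 \le2b\,\mathcal D.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $E=E(u_0,v_0)<0$, the numbers $m$, $a$, $b$ are positive. The scaling
\eqref{eq:scaling} changes neither these numbers nor the product
$|E|(T_++T_-)$, so we may assume that $E=-a/4$.
Proposition~\ref{prop:riccati} then reads $\mathcal M'\le-a-\mathcal M^2/b$,
that is,
\[
 \frac{\mathrm d}{\mathrm dt}\arctan\frac{\mathcal M(t)}{\sqrt{ab}}
 \le-\sqrt{\frac ab},\qquad -T_-<t<T_+.
\]
The range of $\arctan$ is an interval of length $\pi$. Therefore
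$T_++T_-\le\pi\sqrt{b/a}$, and
\[
 |E|\,(T_++T_-)\le\frac\pi4\sqrt{ab}\le C_\kappa\,m\sqrt{1+m}.
\]
This is \eqref{eq:lifespan}. By the local theory, the $H^1\times H^1$ norm is
unbounded near both endpoints.
\end{proof}

\end{document}
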